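\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\meas}{\operatorname{meas}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[H\"older continuity for cos-type cocycles]{A short proof of H\"older
continuity of the Lyapunov exponent for $C^2$ cos-type Schr\"odinger cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liang, Wang and You showed that a $C^2$ cos-type potential at large coupling
has a H\"older continuous Lyapunov exponent and integrated density of states
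whenever the frequency satisfies $\beta(\alpha)<\infty$, with an absolute
H\"older exponent. We give a short self-contained proof, which yields any
exponent below $\frac12$. It follows one or two scalar combinations of the
entries of a transfer matrix, and carries them from scale to scale by an exact
identity for $2\times2$ matrices.

\medskip\noindent
Keywords: quasi-periodic Schr\"odinger cocycle; Lyapunov exponent;
large deviations; H\"older continuity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/\Z$. A potential $v\in C^2(\T,\R)$, a coupling constant
$\lambda>0$, an irrational frequency $\alpha$ and a phase $x\in\T$ determine
the Schr\"odinger operator
\[
(H_x\psi)_n=\psi_{n+1}+\psi_{n-1}+\lambda v(x+n\alpha)\psi_n
\]
on $\ell^2(\Z)$. A sequence $\psi$, not necessarily square summable, solves
$H_x\psi=E\psi$ exactly when the vectors $\Psi_n=(\psi_n,\psi_{n-1})^T$ satisfy
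\[
\Psi_{n+1}=A(x+n\alpha)\Psi_n,\qquad
A(x)=A^E(x)=\begin{pmatrix}E-\lambda v(x)&-1\\1&0\end{pmatrix}.
\]
The pair $(\alpha,A)$ is the Schr\"odinger cocycle. Its iterates are
$A_n(x)=A(x+(n-1)\alpha)\cdots A(x)$, and its Lyapunov exponent is
\[
L(E)=\lim_{n\to\infty}\frac1n\int_\T\log|A_n^E(x)|\,dx .
\]
Any matrix norm gives the same limit. We always use
$|X|=\sum_{i,j}|X_{ij}|$.

The integrated density of states $N(E)$ is the limiting proportion of
eigenvalues below $E$ of the Dirichlet restriction of $H_x$ to $[1,n]$. The
probability measure $dN$ is carried by the spectrum, and the Thouless formula
\begin{equation}\label{thouless}
L(E)=\int_\R\log|E-E'|\,dN(E')
\end{equation}
holds for every real $E$ \cite{CS}.

\subsection{The main result}
A function $v\in C^2(\T,\R)$ is of \emph{cos-type} if it has exactly two
critical points and $v''\ne0$ at both. With $q_n$ the continued fraction
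denominators of $\alpha$, put
\[
\beta(\alpha)=\limsup_{n\to\infty}\frac{\log q_{n+1}}{q_n}.
\]
The frequencies with $0\le\beta(\alpha)<\infty$ are called Liouvillean in
\cite{LWY}. They include all Diophantine numbers.

\begin{theorem}\label{main}
Let $v$ be of cos-type, $\beta(\alpha)<\infty$ and $0<\sigma<\frac12$. There is
$\lambda_1=\lambda_1(\alpha,v,\sigma)$ such that for each $\lambda\ge\lambda_1$
there is a constant $C$ with
\[
|L(E)-L(E')|+|N(E)-N(E')|\le C|E-E'|^\sigma\qquad\text{for all }E,E'\in\R .
\]
\end{theorem}

\begin{remark}
Taking $\sigma=\frac13$, say, gives the theorem of Liang, Wang and You
\cite[Theorem 1.1]{LWY}, which asserts this with an absolute exponent larger
than $10^{-8}$. As far as we know, exponents close to $\frac12$ are new for
$C^2$ potentials when $\beta(\alpha)>0$.
\end{remark}

\begin{remark}
The exponent cannot exceed $\frac12$ in general \cite{XGW}, and we do not reach
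that endpoint. Some lower bound on $\lambda$ in terms of $\beta(\alpha)$ is
needed even for the almost Mathieu operator \cite{ALSZ}.
\end{remark}

\subsection{Related results and some remarks}
For analytic potentials with positive Lyapunov exponent, Goldstein and Schlag
\cite{GS} derived H\"older continuity from a large deviation theorem and their
Avalanche Principle. The arithmetic hypothesis was weakened by You--Zhang
\cite{YZ}, Han--Zhang \cite{HZ} and Han--Schlag \cite{HS}. Bourgain \cite{B}
obtained all exponents below $\frac12$ for the almost Mathieu operator at large
coupling. Without analyticity, some condition on the shape of $v$ is required:
the Lyapunov exponent can be discontinuous in the cocycle \cite{WY}, and even
in the energy \cite{XZ}.

The study of cos-type potentials began with the localization theorems of Sinai
\cite{S} and Fr\"ohlich--Spencer--Wittwer \cite{FSW}. Wang and Zhang
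\cite{WZ}, building on Young \cite{Y}, proved positivity and weak H\"older
continuity of $L$ for Diophantine $\alpha$; see also Bjerkl\"ov \cite{Bj}.
They follow the angle between the stable and unstable directions, which can
take three different shapes. Liang and Kung \cite{LK} extended that induction
to $\beta(\alpha)<\infty$. The proof in \cite{LWY} starts from these two
papers, adds an analysis of return times at several scales, and ends with the
Avalanche Principle. For Diophantine frequencies, Xu, Ge and Wang \cite{XGW}
refined the same scheme to reach the exponent $\frac12$. Cao, Shi and Zhang
\cite{CSZ1,CSZ2} obtained all exponents below $\frac12$ for $N$, also on
$\Z^d$, by following eigenvalue branches through their crossings.

Our proof uses neither directions nor eigenvalue branches. Only a lower bound
for the transfer matrix is needed, so it is enough to find \emph{some}
combination of its entries, with bounded $C^2$ coefficients, whose first or
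second derivative is not small. This freedom has two consequences.
\begin{itemize}
\item The product of two such combinations, on overlapping intervals, is one on
the union, up to a tiny error.
\item On an interval where the transfer matrix is large, a \emph{constant} is
such a combination.
\end{itemize}
So the induction step multiplies the old function by a constant or, at a
resonance, multiplies two functions with simple zeros. The growth between
resonances comes from the successive maxima of a single solution.

Several ingredients are borrowed. The plan of two shrinking critical arcs,
which may or may not resonate, comes from \cite{S,FSW,Y,WZ}. Treating a
resonance as a pair of zeros of one scalar function is familiar from the
analytic case \cite{B}. Lemma \ref{identity} is a form of the classical
Desnanot--Jacobi identity, and does the work of the Avalanche Principle.
Lemma \ref{peak} is a version of the standard fact that a solution cannot peak
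at a regular site; see for instance \cite{J}. Section \ref{sec:holder} follows
the strategy of \cite{GS}. The only results we use without proof are
\eqref{thouless} and textbook facts on continued fractions.

Section \ref{sec:prelim} contains three lemmas on matrices and the statement of
the induction theorem. Section \ref{sec:ldt} deduces a large deviation theorem
from it. The induction theorem is proved in Section \ref{sec:ind}, and
Theorem \ref{main} in Section \ref{sec:holder}. Two elementary estimates are
left to the appendix.

\section{Preliminaries}\label{sec:prelim}

Write $\|x\|$ for the distance from $x$ to $\Z$. Since $\beta(\alpha)<\infty$,
we can fix $\gamma=\gamma(\alpha)\ge1$ with
\begin{equation}\label{arith}
\|n\alpha\|\ge e^{-\gamma|n|}\qquad(n\ne0);
\end{equation}
see Section \ref{sec:arith}. We assume $\lambda\ge200$ and, until Section
\ref{sec:holder}, that $E$ lies in
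\[
\cE=\{E\in\R:|E|\le\lambda(\max|v|+1)\}.
\]
An \emph{interval} is a nonempty finite interval of integers. An \emph{arc} is
a closed arc $J\subset\T$. Its length is $|J|$, and $2J$ is the concentric arc
of twice that length. The arc with center $c$ and radius $r$ is $B(c,r)$.

\subsection{Lemmas for products of matrices}
On $C^2(J)$ we use the submultiplicative norm
\[
\|f\|_J=\sup_J\big(|f|+|f'|+\tfrac12|f''|\big).
\]
Fix $C_0=C_0(v)\ge1$ so that $\mu=C_0\lambda$ satisfies
$\sum_{i,j}\|A_{ij}\|_\T\le\mu$ for all $E\in\cE$. For an interval
$\Lambda=[a,b]$ set
\[
A_\Lambda(x)=A(x+b\alpha)\cdots A(x+a\alpha),\qquad
M_\Lambda=\mu^{-\#\Lambda}A_\Lambda .
\]
Then $M_\Lambda(x+m\alpha)=M_{m+\Lambda}(x)$, and
\begin{equation}\label{basic}
\sum_{i,j}\|(M_\Lambda)_{ij}\|_\T\le1,\qquad
\det M_\Lambda=\mu^{-2\#\Lambda},\qquad
|M_\Lambda(x)|\le|M_{\Lambda'}(x)|\ \text{ if }\Lambda'\subset\Lambda .
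\end{equation}

\begin{lemma}\label{identity}
For $2\times2$ matrices $X,Y,Z$ and $i,j,k,l\in\{1,2\}$,
\begin{equation}\label{DJ}
(ZY)_{ik}(YX)_{jl}=(ZYX)_{il}\,Y_{jk}\pm\det Y\cdot Z_{i,3-j}\,X_{3-k,l},
\end{equation}
where the sign depends only on the indices. Consequently
\begin{equation}\label{DJnorm}
\big|\,|ZY|\,|YX|-|ZYX|\,|Y|\,\big|\le|\det Y|\,|Z|\,|X| .
\end{equation}
\end{lemma}

\begin{proof}
Let $z^T$ be row $i$ of $Z$ and $\xi$ column $l$ of $X$. Taking determinants in
\[
(z,e_j)^T\,Y\,(\xi,e_k)=
\begin{pmatrix}(ZYX)_{il}&(ZY)_{ik}\\(YX)_{jl}&Y_{jk}\end{pmatrix}
\]
gives \eqref{DJ}. For \eqref{DJnorm}, take absolute values and sum over the
indices.
\end{proof}

\begin{definition}
For an arc $J$ and an interval $\Lambda$, let $\cF_J(\Lambda)$ be the set of
functions
\[
f=\sum_{i,j}\phi_{ij}\,(M_\Lambda)_{ij},\qquad
\phi_{ij}\in C^2(J),\quad\sum_{i,j}\|\phi_{ij}\|_J\le1 .
\]
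\end{definition}

These classes are preserved by restriction to smaller arcs. If
$f\in\cF_J(\Lambda)$, then $f(\cdot+m\alpha)\in\cF_{J-m\alpha}(m+\Lambda)$.

\begin{lemma}\label{F}
\begin{enumerate}
\item[(a)] If $f\in\cF_J(\Lambda)$, then $\|f\|_J\le1$, and
$|f|\le|M_{\Lambda'}|$ on $J$ for every interval $\Lambda'\subset\Lambda$.
\item[(b)] If $f\in\cF_J(\Lambda)$, $g\in\cF_J(\Lambda')$ and
$\#(\Lambda\cap\Lambda')\ge p\ge1$, then some
$h\in\cF_J(\Lambda\cup\Lambda')$ satisfies $\|h-fg\|_J\le\mu^{-2p}$.
\item[(c)] If $|M_\Lambda|\ge\eta$ on $J$, where $0<\eta\le\frac1{128}$, then
the constant $\eta^7$ belongs to $\cF_J(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{basic}.

(b) If one interval contains the other, take $h=fg$. Otherwise we may assume
that $\Lambda$ starts to the left of $\Lambda'$. With
$Y=M_{\Lambda\cap\Lambda'}$, write $M_\Lambda=YX$ and $M_{\Lambda'}=ZY$, so that
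$M_{\Lambda\cup\Lambda'}=ZYX$. If $f=\sum\phi_{jl}(YX)_{jl}$ and
$g=\sum\chi_{ik}(ZY)_{ik}$, put
\[
h=\sum_{i,l}\Big(\sum_{j,k}\chi_{ik}\phi_{jl}Y_{jk}\Big)(ZYX)_{il}.
\]
By \eqref{basic} and \eqref{DJ}, $h\in\cF_J(\Lambda\cup\Lambda')$ and
$\|h-fg\|_J\le\det Y\le\mu^{-2p}$.

(c) The function $P=\sum(M_\Lambda)_{ij}^2$ satisfies $P\ge\eta^2/4$ and
$\|P\|_J\le1$. Differentiating twice gives
$\|1/P\|_J\le2\sup_JP^{-3}\le128\eta^{-6}$. Take
$\phi_{ij}=\eta^7(M_\Lambda)_{ij}/P$.
\end{proof}

\begin{definition}
Let $\ell\ge1$ be an integer. A point $y\in\T$ is \emph{$\ell$-singular} if
$|M_{[-\ell,\ell]}(y)|<\mu^{-\ell/2}$.
\end{definition}

\begin{lemma}\label{peak}
If $H_y\psi=E\psi$, $\psi_0\ne0$, and $|\psi_n|\le|\psi_0|$ for
$|n|\le\ell+1$, then $y$ is $\ell$-singular.
\end{lemma}

\begin{proof}
Normalize $\psi_0=1$, and let $X=A_{[-\ell,-1]}(y)$, $Y=A_{[0,\ell]}(y)$. For
$j=1,2$ we have $Xe_j=X_{1j}\Psi_0+t_je_2$, where
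$t_j=\det(\Psi_0,Xe_j)=\det(\Psi_{-\ell},e_j)$. Thus $|t_j|\le1$ and
$YXe_j=X_{1j}\Psi_{\ell+1}+t_jYe_2$. It follows that
$|YX|\le2|X|+2|Y|\le4\mu^{\ell+1}$, so
$|M_{[-\ell,\ell]}(y)|\le4\mu^{-\ell}<\mu^{-\ell/2}$.
\end{proof}

\subsection{The induction theorem}
Fix an integer $K\ge10^5$, and put $Q=K^4$ and $\Gamma=64\gamma Q$. We use
integer scales
\begin{equation}\label{scales}
w_0=0,\qquad\ell_1=1,\qquad
w_k\in\{300\ell_k,\ K^2\ell_k\},\qquad\ell_{k+1}=100w_k\qquad(k\ge1).
\end{equation}
The larger value of $w_k$ will be chosen when there is a resonance. Let
\[
S_0=\{y\in\T:|E-\lambda v(y)|<2\mu^{1-1/Q}\},
\]
and for $k\ge1$ let $S_k$ be the set of $\ell_k$-singular points.

\begin{theorem}\label{induction}
There is $\lambda_0=\lambda_0(\alpha,v,K)$ such that, for $\lambda\ge\lambda_0$
and $E\in\cE$, one can choose scales \eqref{scales} and families $\cJ_k$
$(k\ge0)$ of at most two arcs with the following properties.
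\begin{enumerate}
\item[(P1)] For $k\ge0$, every $J\in\cJ_k$ has $|J|\le e^{-\Gamma\ell_{k+1}}$, and
\[
S_k\subset\bigcup_{J\in\cJ_k}\ \bigcup_{|n|\le w_k}(J+n\alpha).
\]
\item[(P2)] For $k\ge1$, every $J\in\cJ_k$ has $|J|\ge\mu^{-w_k}$. It carries an
order $d_J\in\{1,2\}$ and a function $f_J\in\cF_{2J}([-Kw_k,Kw_k])$ such that
\[
|f_J^{(d_J)}|\ge\mu^{-300\ell_k}\ \text{ on }2J,\qquad\sum_{J\in\cJ_k}d_J\le2 .
\]
\item[(P3)] For $k\ge1$, if $\Lambda$ is an interval with $\#\Lambda\le Q\ell_k$
and $x+n\alpha\notin S_k$ for all $n\in\Lambda$, then
$|M_\Lambda(x)|\ge\mu^{-12\ell_k}$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:ind}.

\section{The large deviation theorem}\label{sec:ldt}

\begin{theorem}\label{LDT}
Given $\varepsilon>0$, choose $K\ge\max(10^5,\,4\cdot10^4/\varepsilon)$ and let
$\lambda\ge\lambda_0(\alpha,v,K)$. There is a constant $C$ such that for all
$E\in\cE$, $n\ge1$ and $s>0$,
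\begin{equation}\label{ldt}
\meas\{x\in\T:|A_n(x)|<s\mu^n\}\le C\mu^{\varepsilon n}\sqrt s .
\end{equation}
Consequently
\begin{equation}\label{moment}
\int_\T\frac{dx}{|A_n(x)|}\le2C\mu^{-(\frac12-\varepsilon)n}.
\end{equation}
\end{theorem}

\begin{proof}
Since $|A_n|\ge1$, the set in \eqref{ldt} is empty unless $s>\mu^{-n}$. So the
values $n\le K^3$ only affect $C$. For $n>K^3$, choose $k\ge2$ with
$Kw_{k-1}/2<n\le Kw_k/2$. Then
\[
\ell_k\le200n/K,\qquad w_k\le200Kn,\qquad n\le Q\ell_k .
\]
Put $\tau=\mu^{-300\ell_k}$ and $\Lambda=[0,n-1]$. Since
$\tau^{-1/2}\le\mu^{3\varepsilon n/4}$, we may assume $s<\tau$.

Suppose $|M_\Lambda(x)|<s$. By (P3) and (P1), the point $z=x+p\alpha$ lies in
some $J\in\cJ_k$ for some $p\in[-w_k,n-1+w_k]$. As
$\Lambda-p\subset[-Kw_k,Kw_k]$, Lemma \ref{F}(a) gives
\[
|f_J(z)|\le|M_{\Lambda-p}(z)|=|M_\Lambda(x)|<s .
\]
By (P2) and Lemma \ref{sublevel}, for each $p$ and $J$ such $z$ form a set of
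measure at most $8\sqrt{s/\tau}$. The total measure is therefore at most
$16(1+400K)\,n\,\mu^{3\varepsilon n/4}\sqrt s$, which proves \eqref{ldt}.

For \eqref{moment}, write the integral as
$\int_1^\infty\meas\{|A_n|<u\}\,u^{-2}\,du$ and use \eqref{ldt} with
$s=u\mu^{-n}$.
\end{proof}

\section{Proof of Theorem \ref{induction}}\label{sec:ind}

We first show that (P3) at any scale follows from (P1) at the earlier scales.
We then obtain (P1) and (P2) at the first scale by compactness, and finally
pass from one scale to the next. Throughout we assume
\begin{equation}\label{large}
\log\mu\ge4000\,\Gamma K^2 .
\end{equation}

\subsection{Growth away from the singular set}

\begin{lemma}\label{growth}
Let $k\ge1$. If {\rm(P1)} holds at scales $0,\dots,k-1$, then {\rm(P3)} holds
at scale $k$.
\end{lemma}

\begin{proof}
Let $\ell=\ell_k$, and let $x$ and $\Lambda=[a,b]$ be as in (P3). Consider the
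two solutions of $H_x\psi=E\psi$ with $\Psi_{a-\ell}=e_1$ and
$\Psi_{a-\ell}=e_2$. Their values at $n$ and $n+1$ are the entries of
$A_{[a-\ell,n]}(x)$, and both are bounded by $\mu^\ell$ on $[a-\ell-1,a]$.
Since $x+a\alpha\notin S_k$, we have
$|A_{[a-\ell,a+\ell]}(x)|\ge\mu^{3\ell/2+1}>4\mu^\ell$. So for one of the two
solutions, which we call $\psi$, the maximum of $|\psi|$ on
$[a-\ell-1,a+\ell+1]$ exceeds $\mu^\ell$ and is attained at some $n_0>a$.

Let $n_{i+1}$ be the first $n>n_i$ with $|\psi_n|\ge|\psi_{n_i}|$, or $\infty$
if there is none. Then $|\psi_{n_i}|$ is the maximum of $|\psi|$ on
$[a-\ell-1,n_{i+1})$. By Lemma \ref{peak},
\begin{equation}\label{gap}
n_{i+1}-n_i>\ell_j+1\quad\Longrightarrow\quad x+n_i\alpha\in S_j
\qquad(1\le j\le k).
\end{equation}
In particular $n_{i+1}-n_i\le\ell+1$ as long as $n_i\le b$. So there is a first
index $r$ with $n_r>b$, and $n_r$ is finite.

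Call $i<r$ \emph{good} if $x+n_i\alpha\notin S_0$, and \emph{bad} otherwise.
For good $i$, the equation and the inequality $|\psi_{n_i-1}|\le|\psi_{n_i}|$
give $|\psi_{n_i+1}|\ge\mu^{1-1/Q}|\psi_{n_i}|$, so $n_{i+1}=n_i+1$. Let
$G\le Q\ell$ be the number of good indices, and let $D$ be the sum of
$n_{i+1}-n_i$ over the bad ones. Then $n_r-a=(n_0-a)+G+D$ and
$|\psi_{n_r}|\ge\mu^{\ell+(1-1/Q)G}$. By \eqref{basic},
\[
|M_\Lambda(x)|\ge|M_{[a-\ell,n_r-1]}(x)|\ge\mu^{-(n_r-a+\ell)}|\psi_{n_r}|
\ge\mu^{-(n_0-a)-G/Q-D}\ge\mu^{-3\ell-D}.
\]

It remains to show that $D\le9\ell$. For bad $i$, let $j\in[1,k]$ be the least
index with $n_{i+1}-n_i\le\ell_j+1$. Then $x+n_i\alpha\in S_{j-1}$, by
\eqref{gap} if $j>1$ and by badness if $j=1$. By (P1) there is a time $m$ with
$|m-n_i|\le w_{j-1}$ at which $x+m\alpha$ lies in an arc of $\cJ_{j-1}$. Hence
\[
[n_i,n_{i+1})\subset[m-w_{j-1},\,m+w_{j-1}+\ell_j],
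\]
and the interval on the right has at most $2\ell_j$ points. The intervals
$[n_i,n_{i+1})$ are disjoint, so $D\le\sum_{j=1}^k2\ell_j\nu_j$, where $\nu_j$
counts the $m\in[a-w_{k-1},b+w_{k-1}]$ with $x+m\alpha$ in an arc of
$\cJ_{j-1}$. This range has at most $2Q\ell$ points, and each $\cJ_{j-1}$
consists of at most two arcs of length at most $e^{-\Gamma\ell_j}$. Two
applications of Lemma \ref{visits} give
\[
D\le4\Big(2\ell+\frac{16\gamma Q\ell}{\Gamma}\Big)=9\ell .\qedhere
\]
\end{proof}

\subsection{The first scale}
The ratio $t=E/\lambda$ ranges over a fixed compact set. So it suffices to fix
$t_0$ and to prove (P1) at scales $0,1$ and (P2) at scale $1$, for $t$ near
$t_0$ and $\lambda$ large. As $(t,\lambda)\to(t_0,\infty)$,
\begin{equation}\label{limit}
M_\Lambda\longrightarrow C_0^{-\#\Lambda}
\begin{pmatrix}p_\Lambda&0\\0&0\end{pmatrix}\ \text{ in }C^2(\T),\qquad
p_\Lambda(x)=\prod_{n\in\Lambda}\big(t_0-v(x+n\alpha)\big),
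\end{equation}
for each fixed interval $\Lambda$. If $t_0-v$ has no zero, then $S_0$ and $S_1$
are eventually empty, and we take $\cJ_0=\cJ_1=\varnothing$, $w_1=300$.

Otherwise, since $v$ is of cos-type, $t_0-v$ has either two simple zeros
$c_1,c_2$ or one double zero $c_1=c_2$. Let $\cJ_0=\{B(c_1,r),B(c_2,r)\}$, with
$r$ to be chosen.
\begin{itemize}
\item If $c_2\ne c_1+m\alpha$ for all $|m|\le K^2/2$, take $w_1=300$ and
$\cJ_1=\cJ_0$, with both orders equal to $1$.
\item If $c_2=c_1+m\alpha$ for some $|m|\le K^2/2$, take $w_1=K^2$ and
$\cJ_1=\{B(c_1,r)\}$, with order $2$.
\end{itemize}
Let $\Lambda=[-Kw_1,Kw_1]$. In both cases $p_\Lambda$ vanishes to order exactly
$d_J$ at the center of each $J\in\cJ_1$, because $\alpha$ is irrational and
$300K\le K^2/2$. Choose $r>0$, independent of $t$ and $\lambda$, so that
$2r\le e^{-\Gamma\ell_2}$ and $p_\Lambda^{(d_J)}$ has no zero on $2J$. By
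\eqref{limit}, (P2) eventually holds with $f_J=(M_\Lambda)_{11}$.

Outside the arcs of $\cJ_0$, the function $|t_0-v|$ is bounded below. Hence
$S_0$ is eventually contained in these arcs. By \eqref{limit} for the interval
$[-1,1]$, the set $S_1$ is eventually contained in their translates by $0$ and
$\pm\alpha$. This gives (P1) at scales $0$ and $1$; in the second case we use
$B(c_2,r)=B(c_1,r)+m\alpha$ and $|m|+1\le w_1$.

\subsection{From one scale to the next}
Assume (P1) and (P2) up to scale $k\ge1$. By Lemma \ref{growth}, (P3) holds at
scales $k$ and $k+1$. Write
\[
w=w_k,\quad\ell'=\ell_{k+1}=100w,\quad I=[-Kw,Kw],\qquad
s=\mu^{-50w},\quad\rho=\mu^{-20w},\quad R=\mu^{-5w}.
\]
By (P2), $|f_J^{(d_J)}|\ge\mu^{-w}$ on $2J$, and $B(c,5R)\subset2J$ whenever
$c\in J\in\cJ_k$. By \eqref{large}, $4R\le e^{-100\Gamma K^2\ell'}$. By
\eqref{arith},
\begin{equation}\label{sep}
|p|\le Q\ell'\ \text{ and }\ \|p\alpha\|\le6e^{-\Gamma\ell'}
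\quad\Longrightarrow\quad p=0 .
\end{equation}

\medskip\noindent\textbf{Step 1. Locating $S_{k+1}$.}
Let $y\in S_{k+1}$, so that $|M_{[-\ell',\ell']}(y)|<s$. We have
$s\le\mu^{-12\ell_k}$ and $2\ell'+1\le Q\ell_k$. So (P3) and (P1) at scale $k$
give $y=z+n\alpha$ with $z\in J\in\cJ_k$ and $|n|\le101w$. Since
$n+[-\ell',\ell']\subset I$, Lemma \ref{F}(a) gives $|f_J(z)|<s$.

By Lemma \ref{sublevel}, the set $\{z\in J:|f_J(z)|<s\}$ is covered by at most
$d_J$ arcs of radius $\rho$ centered at points of this set. List the centers,
for all $J\in\cJ_k$. If an arc of order $2$ supplies just one center, list that
center twice. The list has at most two entries $c_i$. Each comes with a
function $f_i=f_J$ such that $|f_i(c_i)|<s$, and
\begin{equation}\label{cover}
S_{k+1}\subset\bigcup_i\ \bigcup_{|n|\le101w}\big(B(c_i,\rho)+n\alpha\big).
\end{equation}

\medskip\noindent\textbf{Step 2. The new arcs.}
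Say that there is a \emph{resonance} if the list has two entries and
\begin{equation}\label{res}
\|c_1+m\alpha-c_2\|\le R\qquad\text{for some }|m|\le K^2\ell'/2 .
\end{equation}
We define $w'=w_{k+1}$ and $\cJ_{k+1}$. For each new arc $J'$, of order $d$, we
also define a function $g$ with
\begin{equation}\label{g}
|g^{(d)}|\ge\mu^{-7w}\quad\text{on }2J' .
\end{equation}

\smallskip\noindent\emph{Case 1: no resonance.}
Put $w'=300\ell'$ and $m=0$. The new arcs are $J'=B(c_i,\rho)$, with $d=1$ and
$g=f_i$. If $c_i$ comes from an arc of order $1$, then \eqref{g} is immediate.
Otherwise $c_1$ and $c_2$ lie in one arc of order $2$, and $\|c_1-c_2\|>R$.
Taylor's formula between these two points gives
$|g'(c_i)|\ge\frac12\mu^{-w}R-2s/R$. Since $|g''|\le2$, on $2J'$ we get
\[
|g'|\ge\tfrac12\mu^{-6w}-2\mu^{-45w}-4\mu^{-20w}\ge\mu^{-7w}.
\]

\smallskip\noindent\emph{Case 2: resonance.}
After exchanging $c_1$ and $c_2$ if necessary, $m\ge0$ in \eqref{res}. Put
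$w'=K^2\ell'$. The only new arc is $J'=B(c_1,2R)$, with $d=2$.

If $c_1$ and $c_2$ come from one arc $J$ of order $2$, then
$\|m\alpha\|\le R+|J|$. So $m=0$ by (P1) and \eqref{sep}, and $g=f_1$ satisfies
\eqref{g}.

If they come from two arcs of order $1$, put
\begin{equation}\label{product}
g(x)=f_1(x)f_2(x+m\alpha).
\end{equation}
For $x\in2J'$ we have $x+m\alpha\in B(c_2,5R)$. So each factor is defined on
$2J'$ and has modulus at most $s+5R\le6R$. Its first derivative has modulus at
least $\mu^{-w}$, and its second at most $2$. Thus
$|g''|\ge2\mu^{-2w}-24R\ge\mu^{-7w}$.

\smallskip
In both cases the orders add up to at most $2$, and
$\mu^{-w'}\le|J'|\le4R\le e^{-\Gamma\ell_{k+2}}$. The inclusion in (P1) at scale
$k+1$ follows from \eqref{cover}. In Case 2 we use
$B(c_2,\rho)\subset J'+m\alpha$ and $101w+m\le w'$.

\medskip\noindent\textbf{Step 3. The new functions.}
Fix a new arc $J'$, centered at $c_i$, and let $\Lambda'=[-Kw',Kw']$. We claim
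that for $x\in2J'$ and $n\in\Lambda'$,
\begin{equation}\label{cores}
x+n\alpha\in S_{k+1}\quad\Longrightarrow\quad
|n|\le101w\ \text{ or }\ |n-m|\le101w .
\end{equation}
Indeed, \eqref{cover} gives $j$ and $p$ with $|n-p|\le101w$ and
$\|x+p\alpha-c_j\|\le\rho$. In Case 1, $\|c_i+p\alpha-c_j\|\le3\rho\le R$ and
$|p|\le Kw'+101w\le K^2\ell'/2$. As there is no resonance, $j=i$, and then
$p=0$ by \eqref{sep}. In Case 2, $\|p\alpha\|\le5R$ if $j=1$, and
$\|(p-m)\alpha\|\le6R$ if $j=2$. So $p=0$ or $p=m$ by \eqref{sep}. This proves
\eqref{cores}.

Now cover $\Lambda'$ by the intervals
\[
[-Kw',-101w),\qquad I,\qquad(101w,\,m-101w),\qquad m+I,\qquad(m+101w,\,Kw'].
\]
Omit the third if $m\le Kw$. Omit the fourth unless $g$ is given by
\eqref{product}; when it is omitted, $m=0$. The union of the remaining
intervals is $\Lambda'$, and consecutive ones share at least $Kw/2$ points.

The classes $\cF_{2J'}(I)$ and $\cF_{2J'}(m+I)$ contain the function $g$, or its
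two factors respectively. Each of the other intervals has at most $Q\ell'$
points and, by \eqref{cores}, satisfies the hypothesis of (P3) at scale $k+1$
for all $x\in2J'$. By Lemma \ref{F}(c), its class contains the constant
$\mu^{-84\ell'}$. Multiply these functions from left to right, using Lemma
\ref{F}(b) at most four times. All factors have norm at most $1$, so the errors
simply add. We obtain $h\in\cF_{2J'}(\Lambda')$ and a constant
$\kappa\ge\mu^{-252\ell'}$ with
\[
\|h-\kappa g\|_{2J'}\le4\mu^{-Kw}\le4\mu^{-1000\ell'} .
\]
By \eqref{g},
\[
|h^{(d)}|\ge\mu^{-253\ell'}-8\mu^{-1000\ell'}\ge\mu^{-300\ell'}
\quad\text{on }2J' .
\]
So (P2) holds at scale $k+1$ with $f_{J'}=h$, and Theorem \ref{induction} is
proved.\qed

\section{Proof of Theorem \ref{main}}\label{sec:holder}

Choose $\varepsilon>0$ with $\theta:=\frac12-\varepsilon>\sigma$. Take $K$ as in
Theorem \ref{LDT} and $\lambda_1=\lambda_0(\alpha,v,K)$. Below, $C$ denotes
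constants depending only on $\alpha,v,\lambda,\sigma$.

For $E\in\cE$ let $a_n(E)=\int_\T\log|A_n^E|\,dx$. Apply \eqref{DJnorm} with
$X=A(x)$, $Y=A_n(x+\alpha)$ and $Z=A(x+(n+1)\alpha)$. The two numbers
\[
|A_{n+1}(x+\alpha)|\,|A_{n+1}(x)|\qquad\text{and}\qquad
|A_{n+2}(x)|\,|A_n(x+\alpha)|
\]
differ by at most $\mu^2$. Both are at least $|Y|/\mu$, because
$|X^{-1}|=|X|\le\mu$ and matrices of determinant $1$ have norm at least $1$. So
their logarithms differ by at most $\mu^3/|Y|$. Integrating and using
\eqref{moment}, we find
\[
|a_{n+2}-2a_{n+1}+a_n|\le C\mu^{-\theta n}.
\]
Hence $a_{n+1}-a_n$ converges. Its limit is $L$, since $a_n/n\to L$, and
\begin{equation}\label{rate}
|a_{n+1}(E)-a_n(E)-L(E)|\le C\mu^{-\theta n}.
\end{equation}

For $E,E'\in\cE$, telescoping gives $|A_n^E-A_n^{E'}|\le n\mu^{n-1}|E-E'|$.
Using \eqref{moment} again,
\begin{equation}\label{lip}
|a_n(E)-a_n(E')|\le n\mu^{n-1}|E-E'|
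\int_\T\Big(\frac1{|A_n^E|}+\frac1{|A_n^{E'}|}\Big)dx
\le Cn\mu^{(1-\theta)n}|E-E'| .
\end{equation}
If $0<|E-E'|\le\mu^{-1}$, choose $n\ge1$ with $\mu^{-n-1}<|E-E'|\le\mu^{-n}$.
Then \eqref{rate} and \eqref{lip} yield
\[
|L(E)-L(E')|\le Cn\mu^{-\theta n}\le C|E-E'|^\sigma .
\]
Energies outside the interior of $\cE$ are at distance at least $1$ from the
spectrum, so $|L'|\le1$ there by \eqref{thouless}. Moreover
$L(E)-\log(1+|E|)$ is bounded on $\R$. Therefore
$|L(E)-L(E')|\le C|E-E'|^\sigma$ for all real $E,E'$.

Finally, let $\eta>0$. The Poisson formula gives
$\frac1\pi\int_\R\frac{\eta\log|u+t|}{t^2+\eta^2}\,dt=\frac12\log(u^2+\eta^2)$
for $u\in\R$. Together with \eqref{thouless} and Fubini's theorem, this yields
\begin{align*}
\frac{\log2}2\big(N(E+\eta)-N(E-\eta)\big)
&\le\frac12\int_\R\log\Big(1+\frac{\eta^2}{(E-E')^2}\Big)dN(E')\\
&=\frac1\pi\int_\R\frac{\eta\,\big(L(E+t)-L(E)\big)}{t^2+\eta^2}\,dt
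\le C\eta^\sigma .
\end{align*}
This is the required bound for $N$.\qed

\section{Appendix}

\subsection{Arithmetic of the frequency}\label{sec:arith}
We use the standard inequalities
\begin{equation}\label{cf}
\|n\alpha\|\ge\|q_i\alpha\|>\frac1{2q_{i+1}}\qquad\text{for }0<|n|<q_{i+1}.
\end{equation}
If $\beta(\alpha)<\infty$, then $q_i^{-1}\log q_{i+1}$ is bounded. Applying
\eqref{cf} with $q_i\le|n|<q_{i+1}$ gives \eqref{arith}.

\begin{lemma}\label{visits}
Let $\Gamma\ge1$, and let $\ell_1,\dots,\ell_k$ be positive integers with
$\ell_{j+1}\ge2\ell_j$. Let $J_1,\dots,J_k$ be arcs, possibly empty, with
$|J_j|\le e^{-\Gamma\ell_j}$. If $\nu_j$ of $T$ consecutive points $x+m\alpha$
lie in $J_j$, then
\[
\sum_{j=1}^k\ell_j\nu_j\le2\ell_k+\frac{8\gamma T}{\Gamma}.
\]
\end{lemma}

\begin{proof}
Let $q=q_i$, where $q_i\le T<q_{i+1}$. By \eqref{cf} and \eqref{arith}, the $T$
points are at mutual distance at least $e^{-\gamma q}$. So $\nu_j\le1$ if
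$\Gamma\ell_j>\gamma q$.

For the other $j$, split the points into at most $2T/q$ groups of at most $q$
consecutive ones. By \eqref{cf}, the points of a group are at mutual distance
at least $1/(2q)$, so at most $2q|J_j|+1$ of them lie in $J_j$. Hence
$\nu_j\le4Te^{-\Gamma\ell_j}+2T/q$. Since
$\sum_{p\ge1}pe^{-\Gamma p}\le1/\Gamma$,
\[
\sum_j\ell_j\nu_j\le\sum_j\ell_j+\frac{4T}\Gamma
+\frac{2T}q\sum_{\Gamma\ell_j\le\gamma q}\ell_j
\le2\ell_k+\frac{4T}\Gamma+\frac{4\gamma T}\Gamma .\qedhere
\]
\end{proof}

\subsection{Sublevel sets}
The following estimate is classical.

\begin{lemma}\label{sublevel}
Let $f\in C^2(J)$ satisfy $|f^{(d)}|\ge\tau>0$ on $J$, where $d\in\{1,2\}$. Let
$s>0$ and $U=\{z\in J:|f(z)|<s\}$. If $\rho>0$ and $\tau\rho^d\ge4s$, then $U$
is covered by at most $d$ arcs of radius $\rho$ with centers in $U$. In
particular, $\meas U\le8\sqrt{s/\tau}$ when $s\le\tau$.
\end{lemma}

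\begin{proof}
Suppose $U$ contained $d+1$ points at mutual distance at least $\rho$. The
divided difference of $f$ at these points would have modulus less than
$2s/\rho^d$. But it equals $f^{(d)}(\xi)/d!$ for some $\xi\in J$, which
contradicts $\tau\rho^d\ge4s$. So a maximal $\rho$-separated subset of $U$ has
at most $d$ points, and these serve as centers. For the last claim take
$\rho=(4s/\tau)^{1/d}$.
\end{proof}

\end{document}
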